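# Master equation for reservoirs without a correlation time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the weak-coupling limit of a finite quantum system coupled to an arbitrary stationary Gaussian boson reservoir. No decay of the reservoir correlations is assumed. Apart from a condition at zero frequency, needed only for diagonal couplings, the limit exists for almost every choice of the system's energy levels. It is the standard master equation if the reservoir has no discrete modes, or if the temperature is zero. At positive temperature, discrete modes add an explicit operator-valued Lamb shift, which destroys the semigroup law when these modes induce transitions.

**Contents.** 1 Introduction · 2 Evolution of the reduced density operator · 3 Interaction hamiltonian and reservoir spectrum · 4 Discussion of times · 5 Standard form · 6 Auxiliary sections · 7 Summary

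## 1 Introduction

### 1.1 Motivation

The microscopic derivation of the master equation (ME), presented in detail by Kryszewski and Czechowska-Kryszk [1], rests on the inequalities $\tau_B\ll\Delta t\ll T_A$. Here $\tau_B$ is the correlation time of the reservoir, $\Delta t$ is a coarse-graining interval and $T_A$ is the relaxation time of the system.

Many reservoirs have no $\tau_B$. An integrable correlation function forces the spectral density to be bounded and continuous. This excludes sharp band edges, fractal spectra and localized modes. Our aim is to find the weak-coupling dynamics without any such restriction.

### 1.2 Outline of the problem

We put $\hbar=1$ and consider a finite-dimensional system $\mathcal A$ with

$$H=H_A+H_B+V,\qquad H_A=\sum_{a=1}^rE_aP_a,\qquad V=\lambda\sum_{\alpha=1}^dA_\alpha\otimes X_\alpha .\tag{1}$$

The $A_\alpha$ and $X_\alpha$ are hermitian, and the projectors $P_a$ may have any rank. The main result of [1] is that, in the interaction picture and the slow time $s=\lambda^2t$, the reduced density operator evolves with the generator

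$$\mathcal L\rho=-i[H_{LS},\rho]+\sum_{\Omega,\alpha,\beta}\Gamma_{\alpha\beta}(\Omega)\Big(A_\beta(\Omega)\rho A^\dagger_\alpha(\Omega)-\tfrac12\big[A^\dagger_\alpha(\Omega)A_\beta(\Omega),\rho\big]_+\Big).\tag{2}$$

Its ingredients are recalled in Section 3. For Gaussian boson reservoirs we prove three things.

1. For **every** reservoir spectrum and **almost every** $(E_1,\dots,E_r)$, the weak-coupling limit exists and is explicit (Theorem 1). If the coupling has diagonal blocks $P_aA_\alpha P_a\neq0$, a local condition at frequency zero is needed.
2. The limit is (2) when the spectrum has no atoms, or at zero temperature. At positive temperature, and for nondegenerate levels, it is a semigroup exactly when no discrete mode induces transitions (Theorem 2).
3. For an atomless thermal reservoir with a relaxing generator, (2) remains accurate in the mean on arbitrarily late time windows (Theorem 3).

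The rigorous derivations for field reservoirs known to us all require at least integrable correlations. Davies [2] assumed integrability with a small positive moment. Dereziński and De Roeck [3], whose setting is closest to ours, treat boson fields with integrable correlations. Non-Gaussian reservoirs are treated under clustering conditions in [4]. Merkli [5] obtains accuracy uniform in time for correlations decaying as $t^{-4}$. The error bounds of [6–9] are expressed through time moments of the correlations. Many of these works give convergence rates, which we do not. Our improvement is the removal of the decay hypothesis, together with the description of what can then happen.

Non-ergodic reservoirs and mixtures of Lindblad evolutions were discussed at the physical level in [10, 11]. Dephasing by a single off-resonant mode is familiar from circuit electrodynamics [12].

We borrow three ideas. Lemma 1 adapts the a priori estimates for rough differential equations of Davie [13] and of Bailleul and Gubinelli [14]. The maximal inequality behind Lemma 2 uses the Marcinkiewicz integral, as in Fefferman's endpoint estimates [15, 16]. Trading a mixing rate for a null set of frequencies has a precedent in the central limit theorem of Peligrad and Wu [17].

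Several proofs are postponed to the *Auxiliary* sections. Constants $C$ never depend on $\lambda$ or on the partition of time.

## 2 Evolution of the reduced density operator

### 2.1 Introductory remarks

The initial state is $\rho\otimes\sigma_B$. The reservoir state $\sigma_B$ is stationary, the $X_\alpha$ have zero mean, and their moments obey Wick's rule with a continuous two-point function. By Bochner's theorem,

$$G_{\alpha\beta}(\tau)=\langle X_\alpha(\tau)X_\beta\rangle=\int e^{-i\omega\tau}\,d\mu_{\alpha\beta}(\omega),\tag{3}$$

where $\mu$ is a finite positive matrix-valued measure. We allow any such measure.

A reservoir of oscillators is *thermal* at temperature $\Theta>0$ if $\mu(\{0\})=0$ and $d\mu_{\alpha\beta}(-\omega)=e^{-\omega/\Theta}d\mu_{\beta\alpha}(\omega)$ for $\omega>0$. At $\Theta=0$ the measure is carried by $(0,\infty)$.

The term of order $2k$ in the Dyson series for the reduced dynamics is bounded by $(C\lambda t)^{2k}(2k-1)!!/(2k)!$. Hence this dynamics is determined by $G$, and is continuous under bounded pointwise convergence of $G$. We may therefore use any representation of (3).

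Put $\nu=\sum_\alpha\mu_{\alpha\alpha}$ and write $d\mu_{\alpha\beta}=\langle g_\alpha(\omega),g_\beta(\omega)\rangle\,d\nu$, with $g_\alpha(\omega)\in\mathbb C^d$ and $|g_\alpha(\omega)|\le1$. Take the Fock space over $L^2(\nu;\mathbb C^d)$, with vacuum $|0\rangle$ as the reservoir state, and

$$X_\alpha(t)=c(e^{i\omega t}g_\alpha)+c^\dagger(e^{i\omega t}g_\alpha).$$

We denote the number operator by $N$ and the projector onto $N\le n$ by $p_n$. The decomposition $\nu=\nu_p+\nu_c$ into atomic and atomless parts factorizes the Fock space as $\mathcal F_p\otimes\mathcal F_c$. Superscripts $p$ and $c$ refer to these parts.

### 2.2 Weak-coupling approximation

Let $I$ be an interval of slow time. It corresponds to a physical interval of length $T=|I|/\lambda^2$. Let $U(I)$ be the unitary interaction-picture propagator over it. Its Dyson series converges on vectors with finitely many quanta [3]. We write

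$$U(I)=1+U_1(I)+U_2(I)+R(I),\qquad U_1=-i\!\int\! V(t)\,dt,\qquad U_2=-\!\iint_{t_1<t_2}\!V(t_2)V(t_1)\,dt_1dt_2 .$$

The remainder is usually estimated by assuming that all its time arguments lie within $\tau_B$ of one another. The next lemma uses unitarity instead.

**Lemma 1.** *Suppose that, for some $\gamma>0$, all $I$ and all $n\ge2$,*

$$\|U_1(I)p_n\|\le y,\qquad\|U_2(I)p_n\|\le y^2,\qquad y=\gamma\sqrt{n|I|}.$$

*Then $\|R(I)p_n\|\le280\,y^3$.*

The proof is in Section 6.1. We shall use the norm $\|Y\|_*=\|Y(N+2)^{-3}\|$. Summing the bound of Lemma 1 over the eigenspaces of $N$ gives

$$\|R(I)\|_*\le C\gamma^3|I|^{3/2}.\tag{4}$$

## 3 Interaction hamiltonian and reservoir spectrum

### 3.1 Operators $A_\alpha(\Omega)$

As in [1], let

$$A_\alpha(\Omega)=\sum_{E_a-E_b=\Omega}P_bA_\alpha P_a,$$

so that $A_\alpha^\dagger(\Omega)=A_\alpha(-\Omega)$. Let $\mathfrak B$ be the set of $\Omega$ for which some $A_\alpha(\Omega)\ne0$. All sums over $\Omega$ run over $\mathfrak B$.

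For a pair $j=(\alpha,\Omega)$, put $L_j=A_\alpha(\Omega)$ and $f_j(t)=e^{i(\omega-\Omega)t}g_\alpha$. Then

$$V(t)=\lambda\sum_j\big[L_j\,c^\dagger(f_j(t))+L_j^\dagger\,c(f_j(t))\big].\tag{5}$$

### 3.2 Regular frequencies

Divide the frequency axis into the cells $\Omega+\eta[k-\frac12,k+\frac12)$, $k\in\mathbb Z$. For a measure $m$, possibly signed, define

$$q_k=\frac{|m|(\text{cell }k)}{\eta\langle k\rangle},\qquad\|m\|_{\Omega,\eta}=\Big(\sum_kq_k^2\Big)^{1/2},\qquad\langle k\rangle=\sqrt{1+k^2}.$$

Lebesgue measure has a finite norm independent of $\Omega$ and $\eta$. In cell $k$ we have $|\omega-\Omega|\le2\eta\langle k\rangle$. Hence a finite measure $m\geq0$ carried at distance at least $D_0$ from $\Omega$ satisfies

$$\|m\|_{\Omega,\eta}^2\le4D_0^{-2}\,m(\mathbb R)\,\sup_km(\text{cell }k).\tag{6}$$

Enumerate the atoms of $\nu$, and let $\nu_p^{(n)}$ be $\nu_p$ with the first $n$ atoms removed. We call $\Omega$ **regular** if it is not an atom and the following hold.

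* **(R1)** The limits $W_{\alpha\beta}(\Omega)=\lim_{T\to\infty}\int_0^T(1-\tau/T)\,e^{i\Omega\tau}G_{\alpha\beta}(\tau)\,d\tau$ exist.
* **(R2)** For some number $J(\Omega)\ge0$, $\ \lim_{\eta\to0}\|\nu_c-J(\Omega)\,d\omega\|_{\Omega,\eta}=0$.
* **(R3)** $\lim_{n\to\infty}\limsup_{\eta\to0}\|\nu_p^{(n)}\|_{\Omega,\eta}=0$.

At a regular frequency

$$\sup_{\eta>0}\|\nu\|_{\Omega,\eta}<\infty.\tag{7}$$

For small $\eta$ this follows from (R2), (R3) and (6). For the remaining $\eta$ it follows from $\|\nu\|_{\Omega,\eta}\le\nu(\mathbb R)/\eta$.

The coefficients in (2) are

$$\Gamma_{\alpha\beta}=W_{\alpha\beta}+W^*_{\beta\alpha},\qquad H_{LS}=\sum_{\Omega,\alpha,\beta}\frac{W_{\alpha\beta}(\Omega)-W^*_{\beta\alpha}(\Omega)}{2i}\,A^\dagger_\alpha(\Omega)A_\beta(\Omega).$$

**Lemma 2.** *For every $\mu$, Lebesgue-almost every $\Omega$ is regular, and $\Gamma(\Omega)=2\pi\,d\mu/d\omega$ almost everywhere. If $G$ is integrable, every $\Omega$ is regular. If $\mu$ has a Hölder continuous density near $\Omega$, then $\Omega$ is regular.*

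The proof is in Section 6.2. Until the end of Section 5 we assume:

* **(H1)** Every $\Omega\in\mathfrak B$ is regular.
* **(H2)** No difference $E_a-E_b$ with $a\ne b$ equals $\pm\omega\pm\omega'$, where $\omega,\omega'$ are atoms of $\nu$.

Frequency zero does not move when the levels are varied, so it needs its own condition:

* **(Z)** Either all $P_aA_\alpha P_a$ vanish, or $0$ is regular.

There are only countably many atoms. Thus, by Lemma 2, for fixed $\mu$, $P_a$ and $A_\alpha$ satisfying (Z), conditions (H1) and (H2) hold for almost every $(E_1,\dots,E_r)$.

### 3.3 Discrete modes

The atomic part of $X_\alpha(t)$ is $\sum_\omega e^{-i\omega t}x_\alpha(\omega)$, where

$$x_\alpha(\omega)=c(g_\alpha1_{\{\omega\}})+c^\dagger(g_\alpha1_{\{-\omega\}}).$$

On $\mathcal H_A\otimes\mathcal F_p$ we define

$$K=\sum_\omega\sum_{\Omega,\alpha,\beta}\frac{A^\dagger_\alpha(\Omega)A_\beta(\Omega)}{\Omega+\omega}\otimes{:}x^\dagger_\alpha(\omega)x_\beta(\omega){:}\,.\tag{8}$$

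Normal ordering acts on reservoir operators only. Here it subtracts the mean, which is already included in $H_{LS}$. So $K$ is the fluctuating part of the Lamb shift.

Lemma 4 will show that the sum converges and that $K(N+2)^{-1}$ is bounded. It follows (Section 6.3) that $K$ is essentially self-adjoint on vectors with finitely many quanta, and that

$$\|(N+2)^pe^{-isK}\psi\|\le e^{C_p|s|}\|(N+2)^p\psi\|,\qquad p=1,2,3.\tag{9}$$

## 4 Discussion of times

We take $\Delta t=\delta/\lambda^2$, a fixed fraction of the relaxation time. We let $\lambda\to0$ first and $\delta\to0$ afterwards.

### 4.1 First order and the secular approximation

Put $F_j(I)=\lambda\int f_j(t)\,dt$. Normal ordering of (5) gives

$$U_1=-i\sum_j\big[L_jc^\dagger(F_j)+L_j^\dagger c(F_j)\big],\qquad U_2=-\sum_{j,l}w_{jl}L_j^\dagger L_l+Q.$$

Here $Q(I)$ is normally ordered and quadratic in the field, and

$$w_{jl}(I)=\lambda^2\iint_{t_1<t_2}e^{i\Omega_jt_2-i\Omega_lt_1}\,G_{\alpha_j\alpha_l}(t_2-t_1)\,dt_1dt_2 .$$

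If $\Omega_j=\Omega_l$, this is $|I|$ times the integral in (R1). If $\theta=\Omega_j-\Omega_l\ne0$, one integration gives

$$|w_{jl}|=\frac{\lambda^2}{|\theta|}\Big|\int_0^T\big(e^{i\theta T+i\Omega_l\tau}-e^{i\Omega_j\tau}\big)G_{\alpha_j\alpha_l}(\tau)\,d\tau\Big|.$$

Now $G$ is bounded, and $T^{-1}\int_0^Te^{i\Omega\tau}G(\tau)\,d\tau\to\mu(\{\Omega\})=0$ for $\Omega\in\mathfrak B$. In both cases, therefore,

$$|w_{jl}(I)|\le C|I|,\qquad\lim_{\lambda\to0}w_{jl}(I)=|I|\,\delta_{\Omega_j\Omega_l}W_{\alpha_j\alpha_l}(\Omega_j).\tag{10}$$

We have $\langle F_j(I),F_l(I)\rangle=w_{jl}+w_{lj}^*$. In particular $\|F_j(I)\|^2\le C|I|$, and $\Gamma(\Omega)\ge0$ as a limit of Gram matrices. If $I''$ immediately follows $I'$, then

$$\langle F_j(I''),F_l(I')\rangle=w_{jl}(I'\cup I'')-w_{jl}(I')-w_{jl}(I'')\to0 .$$

Additivity of $F_j$ extends this to any two non-overlapping intervals.

Next, $|F_j(\omega)|^2\le C\lambda^2T^2\langle T(\omega-\Omega_j)\rangle^{-2}$. Hence

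$$\int|F_j|^2\,d\nu_p^{(n)}\le C|I|\sum_k\frac{q_k}{\langle k\rangle}\le C|I|\,\|\nu_p^{(n)}\|_{\Omega_j,1/T}.$$

Each of the first $n$ atoms contributes $O(\lambda^2)$. Using (R3), we conclude that

$$\|F_j^p(I)\|\to0,\qquad\langle F_j^c(I),F_l^c(I')\rangle\to|I\cap I'|\,\delta_{\Omega_j\Omega_l}\Gamma_{\alpha_j\alpha_l}(\Omega_j).\tag{11}$$

### 4.2 Terms with two quanta

The operator $Q(I)$ is a finite sum of terms. Each is a matrix of $\mathcal A$ times an operator of type $c^\dagger c^\dagger$, $c^\dagger c$ or $cc$. Apart from the bounded factors $g_\alpha$, the kernel of such an operator is

$$\kappa_I(\omega_2,\omega_1)=\lambda^2\iint_{t_1<t_2}e^{ixt_2+iyt_1}\,dt_1dt_2,\qquad x=\pm(\omega_2-\Omega_j),\quad y=\pm(\omega_1-\Omega_l).\tag{12}$$

Such a quadratic operator, applied to $\psi$, has norm at most $\|\kappa\|_{L^2(\nu\otimes\nu)}\|(N+2)\psi\|$. So it suffices to estimate kernels.

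**Lemma 3.** *For any measures $m_1,m_2$,*

$$\iint|\kappa_I|^2\,d|m_2|\,d|m_1|\le C|I|^2\,\|m_2\|_{\Omega_j,1/T}\,\|m_1\|_{\Omega_l,1/T}.$$

*Proof.* We have $|\kappa_I|=\lambda^2T^2|k(Tx,Ty)|$, where $k$ is the same integral over the unit triangle. Put $e(X)=\int_0^1e^{iXu}du=O(\langle X\rangle^{-1})$. Integrating in either order,

$$k(X,Y)=\frac{e(X+Y)-e(X)}{iY}=\frac{e^{iX}e(Y)-e(X+Y)}{iX}.$$

Use the formula with the larger denominator, or $|k|\le\frac12$ when $|X|,|Y|\le1$. This gives

$$|k(X,Y)|^2\le\frac{C}{\langle X\rangle^2\langle Y\rangle^2}+\frac{C}{\langle X+Y\rangle^2\langle X\rangle\langle Y\rangle}.$$

Summing over cells of width $1/T$ bounds the integral by

$$C|I|^2\sum_{k,k'}q^{(2)}_kq^{(1)}_{k'}\Big(\frac1{\langle k\rangle\langle k'\rangle}+\frac1{\langle k\pm k'\rangle^2}\Big).$$

The Cauchy–Schwarz and Young inequalities finish the proof. ∎

By (7), (10) and Lemma 3, the hypothesis of Lemma 1 holds with $\gamma$ independent of $\lambda$. Thus **(4) is uniform in $\lambda$**.

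Let $Q^c$ be the part of $Q$ in which both frequencies are integrated against $\nu_c$.

**Lemma 4.** *(a) As $\lambda\to0$, $\ \|Q(I)-Q^c(I)+i|I|K\|_*\to0$. The operator $K(N+2)^{-1}$ is bounded.*

*(b) If $I$ is divided into $M$ equal intervals $I_i$, then*

$$\limsup_{\lambda\to0}\Big\|\sum_iQ^c(I_i)\,(N+2)^{-1}\Big\|\le C|I|M^{-1/2}.$$

*Proof.* (a) By (H1), $x\ne0$ and $y\ne0$ almost everywhere for $\nu\otimes\nu$. Direct integration in (12) gives

$$|\kappa_I|\le\frac{2|I|}{\max(|x|,|y|)},\qquad\kappa_I\to\frac{|I|}{iy}\,1_{\{x+y=0\}}\quad\text{pointwise}.$$

Where one frequency is among the first $n$ atoms, dominated convergence gives convergence in $L^2$. The remaining part of $Q-Q^c$ is controlled by the measure $\nu_p^{(n)}\otimes\nu+\nu\otimes\nu_p^{(n)}$. By Lemma 3, (7) and (R3), its norm tends to zero when $\lambda\to0$ and then $n\to\infty$. Fatou's lemma gives the same bound for the limit kernel. Hence the limit kernel is square integrable and the convergence holds in $L^2$.

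Since $\nu_c$ has no atoms, the limit kernel lives on pairs of atoms. An earlier factor $A_\beta(\Omega)x_\beta(\omega)$ has $y=-(\Omega+\omega)$. A later factor $A_\alpha^\dagger(\Omega')x_\alpha^\dagger(\omega')$ has $x=\Omega'+\omega'$. Their product survives only if $\Omega-\Omega'=\omega'-\omega$, and then it has the coefficient $-i|I|/(\Omega+\omega)$.

If $A^\dagger_\alpha(\Omega')A_\beta(\Omega)\ne0$, then $\Omega-\Omega'$ is a difference of two levels. Condition (H2) forces $\Omega=\Omega'$ and $\omega=\omega'$. This gives $-i|I|K$.

(b) The kernel $\sum_i\kappa_{I_i}$ is $\lambda^2$ times the Fourier transform of the indicator of $M$ triangles, of total area $T^2/2M$. By Plancherel's theorem, its squared norm for Lebesgue measure is $2\pi^2|I|^2/M$.

At fixed $M$, Lemma 3 and (R2) let us replace $\nu_c$ by $J(\Omega_j)\,d\omega$ in one variable and by $J(\Omega_l)\,d\omega$ in the other, with an error tending to zero. The squared norm therefore converges to $2\pi^2J(\Omega_j)J(\Omega_l)|I|^2/M$. ∎

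### 4.3 Composition of intervals

Fix $s_0$, on which constants may now depend. Divide $[0,s_0]$ into $n$ intervals $I_k$ of length $\delta=s_0/n\le1$. Divide each $I_k$ into $n$ equal intervals $I_{k,i}$. Define

$$D=\sum_{\Omega,\alpha,\beta}W_{\alpha\beta}(\Omega)A_\alpha^\dagger(\Omega)A_\beta(\Omega),\qquad Z_k=\sum_{i>i'}{:}U_1^c(I_{k,i})\,U_1^c(I_{k,i'}){:}\,,$$

$$Y_k=1+U_1^c(I_k)+Z_k-\delta D .$$

Splitting the integration triangle gives $Q^c(I_k)=Z_k+\sum_iQ^c(I_{k,i})$. Hence (4), (10), (11) and Lemma 4 yield

$$\limsup_{\lambda\to0}\|U(I_k)-Y_k+i\delta K\|_*\le C\delta n^{-1/2}.$$

They also give $\limsup_{\lambda\to0}\|(Y_k-1)(N+2)^{-1}\|\le C\delta^{1/2}$. Now

$$Y_ke^{-i\delta K}-Y_k+i\delta K=(e^{-i\delta K}-1+i\delta K)+(Y_k-1)(e^{-i\delta K}-1).$$

By (9), the two terms on the right have norms $O(\delta^2)$ and $O(\delta^{3/2})$. Therefore

$$\limsup_{\lambda\to0}\|U(I_k)-Y_ke^{-i\delta K}\|_*\le C\delta n^{-1/2}.\tag{13}$$

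Start from $\psi_0=\chi\otimes|0\rangle$, with $\chi$ a unit vector of $\mathcal A$, and set $\psi_k=Y_ke^{-i\delta K}\psi_{k-1}$. We need the limits of $\|(N+2)^3\psi_k\|^2$ and of $\mathrm{Tr}_c|\psi_k\rangle\langle\psi_k|$.

For fixed $n$, the vector $\psi_k$ is a finite sum of product vectors. The factor in $\mathcal H_A\otimes\mathcal F_p$ does not depend on $\lambda$. The factor in $\mathcal F_c$ is a monomial in the operators $c(F^c_j(I_{k',i}))$ and $c^\dagger(F^c_j(I_{k',i}))$, applied to the vacuum. By Wick's theorem, both quantities are polynomials in the scalar products (11).

We may thus compute their limits using vectors whose scalar products equal the limits in (11). For such vectors, different intervals $I_k$ correspond to orthogonal sets of modes. The modes of $I_k$ are empty when $Y_k$ acts, and they are never used again. This is the rigorous form of the Born approximation.

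Let $\varphi$ be the state of everything else just before $Y_k$ acts. The result has three orthogonal components:

* no new quanta: $(1-\delta D)\varphi$;
* one new quantum: $-i\sum_jL_j\varphi\otimes F_j^c(I_k)$, of norm at most $C\delta^{1/2}\|\varphi\|$;
* two new quanta, of norm at most $C\delta\|\varphi\|$.

Each component acts on $\varphi$ only through matrices of $\mathcal A$. So $Y_k$ multiplies $\|(N+2)^3\varphi\|^2$ by at most $1+C\delta$. Together with (9), this gives

$$\lim_{\lambda\to0}\|(N+2)^3\psi_k\|\le C\qquad\text{for all }k\le n.\tag{14}$$

Tracing out the new modes produces a map on the matrices of $\mathcal A$:

$$\varrho\mapsto(1-\delta D)\varrho(1-\delta D)^\dagger+\delta\sum_{\Omega,\alpha,\beta}\Gamma_{\alpha\beta}(\Omega)A_\beta(\Omega)\varrho A_\alpha^\dagger(\Omega)+O(\delta^2)=e^{\delta\mathcal L}\varrho+O(\delta^2).$$

Consequently, the operators $\varrho_k=\lim_{\lambda\to0}\mathrm{Tr}_c|\psi_k\rangle\langle\psi_k|$ satisfy, in trace norm,

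$$\varrho_k=e^{\delta\mathcal L}\big(e^{-i\delta K}\varrho_{k-1}e^{i\delta K}\big)+O(\delta^2).\tag{15}$$

Finally, we telescope (13), using (14) and the unitarity of $U$. Between grid points we use $\|U(I)-1\|_*\le C\delta^{1/2}$ for $|I|\le\delta$. The result is

$$\limsup_{\lambda\to0}\ \max_k\ \sup_{s\in I_{k+1}}\|U([0,s])\psi_0-\psi_k\|\le Cn^{-1/2}.\tag{16}$$

## 5 Standard form

### 5.1 The limit equation

On the trace-class operators of $\mathcal H_A\otimes\mathcal F_p$, let

$$\Lambda_s=\exp s\big(\mathcal L-i[K,\cdot\,]\big),\qquad\Phi_s(\rho)=\mathrm{Tr}_p\,\Lambda_s\big(\rho\otimes|0\rangle\langle0|\big).\tag{17}$$

The semigroup $\Lambda_s$ is well defined because $\mathcal L$ is bounded. We write $\tilde\rho_A(t)$ for the exact reduced density operator in the interaction picture.

**Theorem 1.** *Let $\mu$ be any finite positive matrix-valued measure, and let $P_a,A_\alpha$ satisfy (Z). For almost every $(E_1,\dots,E_r)$, and in fact whenever (H1) and (H2) hold,*

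$$\lim_{\lambda\to0}\ \sup_{0\le s\le s_0}\big\|\tilde\rho_A(s/\lambda^2)-\Phi_s(\rho)\big\|_1=0$$

*for every $s_0>0$ and every initial state $\rho$.*

*Proof.* By linearity, take $\rho=|\chi\rangle\langle\chi|$. Since $\mathcal L$ is bounded, Duhamel's formula gives

$$\Lambda_\delta\varrho-e^{\delta\mathcal L}(e^{-i\delta K}\varrho\, e^{i\delta K})=o(\delta),$$

uniformly on the compact set $\{\Lambda_s\varrho_0:s\le s_0\}$. Telescoping (15), we obtain $\max_k\|\varrho_k-\Lambda_{k\delta}\varrho_0\|_1\to0$ as $n\to\infty$. Combine this with (16) and the continuity of $\Lambda_s\varrho_0$, then trace over $\mathcal F_p$. ∎

### 5.2 When the limit is a semigroup

For a thermal reservoir with $\Theta>0$ we can choose $g_\alpha(-\omega)=\overline{g_\alpha(\omega)}$. An atom $\omega>0$ and a unit vector $u\in\mathbb C^d$ specify a discrete mode. Its creation operator is coupled to

$$B=\nu(\{\omega\})^{1/2}\sum_\alpha\langle u,g_\alpha(\omega)\rangle A_\alpha .$$

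We say that the mode *induces transitions* if $P_aBP_b\ne0$ for some $a\ne b$.

**Theorem 2.** *In the setting of Theorem 1:*

*(a) If $\nu$ has no atoms, or if $\Theta=0$, then $\Phi_s=e^{s\mathcal L}$.*

*(b) If $\Theta>0$ and some discrete mode induces transitions, then for almost every $(E_1,\dots,E_r)$ the family $\Phi_s$ is not a semigroup.*

*(c) If $\Theta>0$, the levels are nondegenerate and no discrete mode induces transitions, then $\Phi_s=e^{s\mathcal L}$.*

By Wiener's theorem, $\nu$ has no atoms exactly when $T^{-1}\int_0^T|G_{\alpha\beta}|^2d\tau\to0$ for all $\alpha,\beta$. This condition, which involves no rate, replaces the existence of $\tau_B$.

*Proof.* (a) Without atoms, $K=0$. At $\Theta=0$ every term of (8) is of type $c^\dagger c$, so $K$ annihilates $\mathcal H_A\otimes|0\rangle$.

(b) Write $K(\chi\otimes|0\rangle)=\sum_eD_e\chi\otimes e$, where $e$ runs over an orthonormal basis of two-quantum states. Since $\langle0|K|0\rangle=0$, differentiating (17) at $s=0$ gives

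$$\Phi_0'=\mathcal L,\qquad(\Phi_0''-\mathcal L^2)\rho=\sum_e\big(2D_e\rho D_e^\dagger-[D_e^\dagger D_e,\rho]_+\big).$$

For a semigroup the last expression vanishes. Take $\rho=|\chi\rangle\langle\chi|$ and the expectation in $\chi$. We get $\sum_e(\|D_e\chi\|^2-|\langle\chi,D_e\chi\rangle|^2)=0$ for all unit $\chi$. So every $D_e$ must be a multiple of the identity.

Choose $e$ with one quantum in the mode $(\omega,u)$ and one in $(-\omega,\bar u)$. From (8),

$$D_e=e^{-\omega/2\Theta}\sum_{a,b}\Big(\frac{P_aBP_bB^\dagger P_a}{E_a-E_b+\omega}+\frac{P_aB^\dagger P_bBP_a}{E_a-E_b-\omega}\Big).$$

Interchanging $a$ and $b$ in the second sum shows that $\mathrm{Tr}\,D_e=0$. A semigroup would therefore require $D_e=0$.

If $P_aBP_b\ne0$ with $a\neq b$, then $\mathrm{Tr}(P_aD_e)$ is a rational function of the levels with a pole on $E_a-E_b+\omega=0$. It is thus nonzero almost everywhere.

(c) The hypothesis gives $\sum_\beta A_\beta(\Omega)x_\beta(\omega)=0$ for $\Omega\ne0$. The operators $A_\alpha(0)$ commute with one another, so the remaining terms of (8) with $\omega$ and $-\omega$ cancel. Hence $K=0$. ∎

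### 5.3 Energy representation

Let the levels be nondegenerate. The projectors $P_a$ commute with $K$, and the adjoint of $\mathcal L$ maps their span into itself. Hence **for every reservoir covered by Theorem 1** the limiting populations obey the Pauli equation

$$\frac{d\rho_{aa}}{ds}=\sum_b\big(k_{ab}\rho_{bb}-k_{ba}\rho_{aa}\big),\qquad k_{ab}=\sum_{\alpha,\beta}\Gamma_{\alpha\beta}(E_b-E_a)\langle b|A_\alpha|a\rangle\langle a|A_\beta|b\rangle .$$

Discrete modes affect only the coherences. As an example, take $H_A=\frac12\Omega_0\sigma_z$ and $A=\sigma_x$. Let the discrete modes have frequencies $\omega_n$, couplings $v_n$, and physical occupation numbers $N_n$ with thermal means $\bar n_n$. Then

$$K=\sigma_z\sum_n\xi_n(N_n-\bar n_n),\qquad\xi_n=\frac{2v_n^2\Omega_0}{\Omega_0^2-\omega_n^2}.$$

Here $[K,\cdot\,]$ commutes with $\mathcal L$. Averaging over the geometric distributions of the $N_n$ gives

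$$\langle+|\Phi_s(\rho)|-\rangle=\langle+|e^{s\mathcal L}\rho|-\rangle\,\prod_n\frac{e^{2is\xi_n\bar n_n}}{1+\bar n_n(1-e^{-2is\xi_n})}.$$

A single thermal mode, however far from resonance, thus changes the coherence at leading order.

### 5.4 Long times

Let $\rho_\Theta$ be the Gibbs state of $H_A$.

**Theorem 3.** *Let the reservoir be thermal with $\Theta>0$ and without atoms, and assume (H1). Suppose that $e^{s\mathcal L}\rho\to\rho_\Theta$ as $s\to\infty$ for every state $\rho$. Then there is a constant $C$ such that, for every $S>0$ and every initial state,*

$$\limsup_{\lambda\to0}\ \sup_{s_1\ge0}\ \frac1S\int_{s_1}^{s_1+S}\big\|\tilde\rho_A(s/\lambda^2)-e^{s\mathcal L}\rho\big\|_1^2\,ds\le\frac CS .$$

The supremum is taken before the limit, so the window may start arbitrarily late. The proof is in Section 6.4. We do not claim a bound at each individual late time.

## 6 Auxiliary sections

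### 6.1 Estimate of the remainder

We prove Lemma 1. Let $M_*$ be the supremum of $\|R(I)p_n\|/y^3$ over all $I$ and $n\ge2$. Unitarity gives

$$\|R(I)p_n\|\le2+y+y^2.\tag{18}$$

Duhamel's formula, iterated three times with the propagator on the left, gives $\|R(I)p_n\|\le C_\lambda n^{3/2}|I|^3$. Using this for $|I|\le1$ and (18) for $|I|\ge1$, we see that $M_*$ is finite.

If $y\ge1/5$, then (18) bounds the ratio by $280$. Let $y<1/5$, and split $I$ into an earlier half $I'$ and a later half $I''$. We have

$$U_1(I)=U_1(I'')+U_1(I'),\qquad U_2(I)=U_2(I'')+U_2(I')+U_1(I'')U_1(I').$$

Together with $U(I)=U(I'')U(I')$, these identities imply

$$R(I)=U(I'')R(I')+R(I'')+(R+U_2)(I'')\,U_1(I')+(R+U_2+U_1)(I'')\,U_2(I').$$

On a half interval with at most $n$ quanta, the parameter $y$ becomes $y/\sqrt2$. With at most $n+2\le2n$ quanta, it is at most $y$. Therefore

$$\frac{\|R(I)p_n\|}{y^3}\le M_*\big(2^{-1/2}+y+y^2\big)+2+y\le0.95\,M_*+2.2 .$$

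So $M_*\le\max(280,\ 0.95M_*+2.2)$, which gives $M_*\le280$. ∎

### 6.2 Almost every frequency is regular

We prove Lemma 2. For a finite measure $m\geq0$, put $\mathcal Sm(\Omega)=\sup_{\eta>0}\|m\|_{\Omega,\eta}$.

*A maximal inequality.* We claim that, for every $h>0$,

$$\big|\{\Omega:\mathcal Sm(\Omega)>Ch\}\big|\le5\,m(\mathbb R)/h.\tag{19}$$

Let $\Delta_i$, with centres $z_i$, be the maximal dyadic intervals satisfying $m(\Delta_i)>h|\Delta_i|$. They are disjoint, and

$$m(\Delta_i)\le2h|\Delta_i|,\qquad\sum_i|\Delta_i|\le m(\mathbb R)/h.$$

Outside their union, $m\le h\,d\omega$.

Fix $\eta$, and take $\Omega$ outside all the tripled intervals $3\Delta_i$. Write $m=m'+m''$, where $m''$ is the restriction of $m$ to those $\Delta_i$ that are longer than $\eta$. Each cell has $m'$-mass at most $7h\eta$, so $\|m'\|_{\Omega,\eta}\le Ch$.

A cell meets at most two of the long intervals. If cell $k$ meets $\Delta_i$, then $\eta\langle k\rangle\ge|\Omega-z_i|/3$. Hence

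$$\|m''\|^2_{\Omega,\eta}\le18\sum_i\frac{m(\Delta_i)^2}{(\Omega-z_i)^2}\le72h^2\mathcal M(\Omega),\qquad\mathcal M(\Omega)=\sum_i\frac{|\Delta_i|^2}{(\Omega-z_i)^2}.$$

The function $\mathcal M$ does not depend on $\eta$. Its integral outside the tripled intervals is at most $\frac43\sum_i|\Delta_i|$. Discarding the tripled intervals and the set where $\mathcal M>1$ proves (19).

*Condition (R3).* The functions $\mathcal S\nu_p^{(n)}$ decrease with $n$. By (19) they tend to zero in measure, and so almost everywhere.

*Condition (R2).* Write $\nu_c=J\,d\omega+\nu_s$, with $\nu_s$ singular and atomless. Given $\varepsilon>0$, split $J=J_1+J_2$, with $J_1$ continuous and compactly supported and $\|J_2\|_1<\varepsilon$. Split $\nu_s=\nu_1+\nu_2$, with $\nu_1$ carried by a compact null set and $\nu_2(\mathbb R)<\varepsilon$.

Dominated convergence in $k$ gives $\|(J_1-J_1(\Omega))\,d\omega\|_{\Omega,\eta}\to0$. Outside the compact set, (6) gives $\|\nu_1\|_{\Omega,\eta}\to0$, because $\nu_1$ has no atoms. Thus, almost everywhere,

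$$\limsup_{\eta\to0}\|\nu_c-J(\Omega)\,d\omega\|_{\Omega,\eta}\le\mathcal S(|J_2|\,d\omega+\nu_2)(\Omega)+C|J_2(\Omega)|.$$

By (19) and Chebyshev's inequality, the right side exceeds $h$ on a set of measure at most $C\varepsilon/h$. Letting $\varepsilon\to0$ proves (R2) almost everywhere.

*Condition (R1).* We use two classical facts about a finite complex measure $m$ [16, 18]. First, its Cauchy transform has finite boundary values almost everywhere. Second, if $|\phi(x)|\le C\langle x\rangle^{-2}$, then

$$\int T\phi(T(\omega-\Omega))\,dm(\omega)\to\Big(\int\phi\Big)\frac{dm}{d\omega}(\Omega)\quad\text{almost everywhere}.$$

By the first fact, the Abel means

$$\int_0^\infty e^{i\Omega\tau-\tau/T}G(\tau)\,d\tau=\int\frac{d\mu(\omega)}{T^{-1}+i(\omega-\Omega)}$$

converge almost everywhere. By the second, their hermitian parts tend to $\pi\,d\mu/d\omega$.

The integral in (R1) differs from the Abel mean by $\int T\phi(T(\omega-\Omega))\,d\mu$, where

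$$\phi(x)=-\frac ix+\frac{1-e^{-ix}}{x^2}-\frac1{1+ix}.$$

This function is $O(\langle x\rangle^{-2})$. It is the Fourier transform of the continuous function $((1-v)_+-e^{-v})1_{v\ge0}$, which vanishes at $v=0$. Hence $\int\phi=0$, and the difference tends to zero almost everywhere.

*The two pointwise statements.* If $G$ is integrable, then $\nu$ has a bounded continuous density, and (R1) and (R2) follow by dominated convergence.

If the density is Hölder continuous near $\Omega$, split $\mu$ into a compactly supported Hölder part and a part carried away from $\Omega$. For the first part, the Abel means converge by the Sokhotski–Plemelj formula, and the $\phi$ term and (R2) are handled by continuity. For the second, (R1) follows by dominated convergence, and (R2) and (R3) follow from (6). ∎

### 6.3 Properties of the operator $K$

The operator $K$ is symmetric, changes $N$ by at most two, and has norm at most $C(n+2)$ on states with $n$ quanta. So $\|K^k\psi\|\le C_\psi^kk!$ whenever $\psi$ has finitely many quanta. Nelson's analytic vector theorem [19] gives essential self-adjointness.

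To prove (9), let $w(n)=\min(n+2,n_0)^{2p}$. Then $|w(n+2)-w(n)|\le C_pw(n)/(n+2)$, uniformly in $n_0$. Hence $[w(N),K]$ is bounded and

$$|\langle\psi,[w(N),K]\psi\rangle|\le C_p\langle\psi,w(N)\psi\rangle .$$

Gronwall's inequality, followed by $n_0\to\infty$, gives (9).

### 6.4 Accuracy on late time windows

We prove Theorem 3, using the stability of thermal equilibrium under weak perturbations (compare [20]).

First let the reservoir consist of finitely many oscillators. Let $\sigma_0$ and $\sigma_\lambda$ be the Gibbs states of the total system without and with interaction, with partition sums $\mathcal Z_0$ and $\mathcal Z_\lambda$.

Expand $\mathcal Z_\lambda/\mathcal Z_0$ in the imaginary-time Dyson series. Hölder's inequality bounds each trace over $\mathcal A$ by the product of the norms $\|A_\alpha\|$. The thermal condition gives $|G_{\alpha\beta}(-i\tau)|\le2\nu(\mathbb R)$ for $0\le\tau\le1/\Theta$. Wick's rule then yields

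$$\ln(\mathcal Z_\lambda/\mathcal Z_0)\le\lambda^2\Theta^{-2}\nu(\mathbb R)\Big(\sum_\alpha\|A_\alpha\|\Big)^2 .$$

Since $V$ has zero mean in $\sigma_0$, the left side is the relative entropy of $\sigma_0$ with respect to $\sigma_\lambda$. Pinsker's inequality gives $\|\sigma_\lambda-\sigma_0\|_1\le C\lambda$, with $C$ independent of the number of oscillators.

Let $\mathcal T_t$ be the exact reduced map in the Schrödinger picture. Take a hermitian operator $O$ of $\mathcal A$ with $\|O\|\le1$ and $\mathrm{Tr}\,\rho_\Theta O=0$, and let $O_t$ be its exact Heisenberg evolution. Use the scalar product $(Y,Y')=\mathrm{Tr}\,\sigma_\lambda Y^\dagger Y'$.

Stationarity of $\sigma_\lambda$ gives $(O_t,O_{t'})=f(t'-t)$, with $f(t)=(O,O_t)$. Replacing $\sigma_\lambda$ by $\sigma_0$, we find, uniformly in $t$,

$$\big|f(t)-\mathrm{Tr}[\mathcal T_t(\rho_\Theta O)O]\big|\le C\lambda,\qquad\big|(\rho\rho_\Theta^{-1},O_t)-\mathrm{Tr}[\mathcal T_t(\rho)O]\big|\le C\lambda .$$

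On any window of length $T$, the Gram kernel $f(t'-t)$ defines an operator of norm at most $2\int_0^T|f|$, by Schur's test. Hence $\int|(Y,O_t)|^2dt\le2(Y,Y)\int_0^T|f|$ over that window. For $\lambda\le1$ it follows that

$$\frac1T\int_{t_1}^{t_1+T}\big|\mathrm{Tr}[\mathcal T_t(\rho)O]\big|^2dt\le\frac CT\int_0^T\big|\mathrm{Tr}[\mathcal T_t(\rho_\Theta O)O]\big|\,dt+C\lambda.\tag{20}$$

Every thermal $\mu$ is a weak limit of finitely supported thermal measures with convergent total mass. By the continuity noted in Section 2.1, (20) holds for every thermal reservoir.

Now put $T=S/\lambda^2$ and apply Theorems 1 and 2(a) to the right side. The matrix $\rho_\Theta O$ is traceless, so $e^{s\mathcal L}(\rho_\Theta O)$ decays exponentially. The upper limit of the right side as $\lambda\to0$ is therefore at most $C/S$, independently of $t_1$.

Summing over a basis of such operators $O$ bounds the window average of $\|\tilde\rho_A-\rho_\Theta\|_1^2$ in the same way. The window average of $\|e^{s\mathcal L}\rho-\rho_\Theta\|_1^2$ is also at most $C/S$. The triangle inequality completes the proof. ∎

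### 6.5 The condition at zero frequency

Condition (Z) cannot simply be omitted. For $H_A\propto\sigma_z$ and $A=\sigma_z$, the model is exactly solvable:

$$|\rho_{+-}(t)|=|\rho_{+-}(0)|\exp\Big(-4\lambda^2\int\frac{1-\cos\omega t}{\omega^2}\,d\nu(\omega)\Big).$$

If $d\nu/d\omega\sim|\omega|^{-1/2}$ near zero, the exponent is of order $\lambda^2t^{3/2}$. The limiting coherence then vanishes at every $s>0$, whatever the levels are. The limit is discontinuous at $s=0$ and cannot have the form (17).

## 7 Summary

For a Gaussian boson reservoir, the weak-coupling dynamics is constructed in four steps.

1. Find the spectral measure $\mu$ from (3) and separate its atoms. If the coupling has diagonal blocks, check that frequency zero is regular. A Hölder continuous density near zero suffices.
2. Build the operators $A_\alpha(\Omega)$ and compute $W_{\alpha\beta}(\Omega)$ from (R1). This is possible for almost every choice of levels, even when the usual Fourier integral of $G$ does not converge absolutely.
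3. Form the generator (2). If there are no atoms, or if the temperature is zero, this is the complete answer.
4. Otherwise, form the operator $K$ from (8) and use (17). For nondegenerate levels the populations still obey the Pauli equation, while the coherences retain a memory of the discrete modes.

No correlation time enters any of these steps.
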